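\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\rope}{\mathcal{R}}
\newcommand{\KL}{\mathcal{K}}
\newcommand{\DL}{\mathcal{D}}
\newcommand{\ML}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\len}{\mathscr{L}}
\newcommand{\pol}{\mathsf{p}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\conv}{conv}
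\DeclareMathOperator{\bw}{bw}

\title[The computational complexity of ropelength]{Discrete tangent-point energies, chain mail, and the computational complexity of ropelength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that computing the minimal ropelength of a link from a diagram of size $N$ is NP-hard, even if an additive error $N^{1-\eta}$ is tolerated. In the opposite direction, we use biarcs to turn point-tangent data of bounded discrete tangent-point energy into thick links. At mesh size $h$ this encloses the minimal ropelength up to a relative error of the optimal order $h^2$, uniformly over all link classes. Hence ropelength can be approximated by a nondeterministic polynomial-time computation followed by one test of link equivalence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A link $\g$, that is, a finite union of disjoint embedded closed curves in $\R^3$, has the \emph{ropelength}
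\begin{equation}
\rope(\g):=\frac{\len(\g)}{\triangle[\g]}.
\end{equation}
In this formula $\len(\g)$ is the total length, and the thickness $\triangle[\g]$ of Gonzalez and Maddocks \cite{GM} is the infimum of the radii of all circles through three distinct points of $\g$. Every tame link class $\KL$ contains a minimizer \cite{CKS,GMSM}. We write $\rope(\KL)$ for the minimal value, or $\rope(\DL)$ if the class is given by a diagram $\DL$. The \emph{size} of a diagram is the number of its crossings plus the number of its components.

The invariant $\rope(\KL)$ is known exactly for the unknot and for certain links of planar convex curves \cite{CKS}, but not for a single non-trivial knot. The available tables come from numerical optimization \cite{Smutny,CLMS,ACPR}, which produces upper bounds without controlling their distance from the minimum. This raises the question of how difficult it is to compute $\rope(\DL)$ from $\DL$. We show that the problem is NP-hard, and that its approximate version exceeds NP by at most one test of link equivalence.

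Our starting point is an idea of Lagemann and von der Mosel \cite{LM}. They replace a curve by finitely many point-tangent data $X=(q_i,t_i)_{i\in I}\subset\R^3\times\Sp^2$, evaluate a discrete tangent-point energy on these data, and pass between data and curves by means of \emph{biarcs}, which are $C^1$-joined pairs of circular arcs. Suitably normalized, their energies $\Gamma$-converge to ropelength as the exponent and the number of points tend to infinity. An algorithm needs inequalities at a fixed mesh size instead. We obtain them for the discrete energy with infinite exponent,
\begin{equation}\label{eq:energy}
\E_\infty(X):=\max_{i\ne j}\frac{2\dist(q_j+\R t_j,q_i)}{|q_i-q_j|^2}.
\end{equation}
The index set $I$ is a finite union of cycles, so that the $q_i$ are the vertices of a union $\pol_X$ of closed polygons. Roughly speaking, $X$ is \emph{$h$-admissible} if $\E_\infty(X)\le1$, the edges of $\pol_X$ have length about $h$, and different strands do not run on top of each other; see Definition \ref{def:admissible}. Set
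\begin{equation}
\rope_h(\KL):=\inf\{\len(\pol_X):X\text{ is $h$-admissible and }\pol_X\in\KL\}.
\end{equation}

\begin{theorem}[Two-sided bounds by discrete minima]\label{thm:rate}
There are absolute constants $h_0,C_0>0$ such that
\[
\rope_h(\KL)\le\rope(\KL)\le(1+C_0h^2)\,\rope_h(\KL)
\]
for all $h\in(0,h_0]$ and all tame link classes $\KL$. The order $h^2$ is optimal.
\end{theorem}

Admissible data can be chosen with rational coordinates, and then they serve as certificates.

\begin{corollary}[Certificates for ropelength]\label{cor:certificates}
There is a nondeterministic algorithm with the following properties. Its input is a diagram $\DL$ and two positive integers $\lambda,k$ in unary. It runs in polynomial time and then either rejects, or accepts if and only if one pair of diagrams represents the same link. Some run accepts if $\rope(\DL)\le\lambda/k$, and no run accepts if $\rope(\DL)\ge(\lambda+1)/k$.

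In particular, $\rope(\DL)$ can be computed from $\DL$ to any prescribed accuracy. For a fixed class $\KL$, the accuracy $1/k$ is reached in time $2^{k^{O(1)}}$.
\end{corollary}

Our main result says that the nondeterminism cannot be removed unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}[NP-hardness of ropelength]\label{thm:hard}
Let $\eta\in(0,1)$. Given a link diagram $\DL$ of size $N$ and an integer $\lambda$ in unary, it is NP-hard to distinguish between
\begin{equation}\label{eq:gap}
\rope(\DL)\le\lambda\qquad\text{and}\qquad\rope(\DL)\ge\lambda+N^{1-\eta}.
\end{equation}
This remains true if every component is unknotted and has non-zero linking number with at most three others.
\end{theorem}

Together these results locate the problem as follows.

\begin{corollary}[Complexity of approximating ropelength]\label{cor:complete}
Let $\eta\in(0,1)$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm computes $\rope(\DL)$ up to an additive error $N^{1-\eta}$. If link equivalence belongs to NP, then the promise problem \eqref{eq:gap} is NP-complete.
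\end{corollary}

We are not aware of an earlier hardness result for the ropelength of links in $\R^3$. For thick spheres of high dimension, non-recursive phenomena were found by Nabutovsky \cite{Nab}. Several other problems on links are NP-hard \cite{Lac17}, among them the crossing number $\mathrm{Cr}$, by work of de Mesmay, Schaefer and Sedgwick \cite{MSS}. This does not carry over to ropelength, because the bounds of order $\mathrm{Cr}^{3/4}$ from below \cite{BS} and $\mathrm{Cr}\log^5\mathrm{Cr}$ from above \cite{DEPZ} are too far apart; see \cite{Klotz} for current constants. The upper bound does show that the exponent $1-\eta$ in \eqref{eq:gap} cannot be raised to $1+\eta$ without making the problem trivial.

Apart from \cite{LM}, which gives no rate for the minimal values, the closest predecessors of Theorem \ref{thm:rate} are Rawdon's error estimates and convergence results for polygonal thickness \cite{Raw00,Raw03} and the $\Gamma$-convergence theorem of Scholtes \cite{Sch}. We borrow Rawdon's rounding of corners, and computability alone could presumably be deduced from his estimates as well.

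The links in Theorem \ref{thm:hard} are assembled from the planar biarc curves with which Cantarella, Kusner and Sullivan \cite{CKS} built tight links. Kusner and Kusner \cite{KK} used the rigidity of such minimizers to find a Gordian pair. We weave these curves into a three-dimensional chain mail and encode in it the bandwidth of a tree, which is hard to approximate by a theorem of Dubey, Feige and Unger \cite{DFU}. Nested spheres, which enter our reduction, were used by Matou\v{s}ek and Sidiropoulos \cite{MS} to transfer the hardness of a one-dimensional embedding problem to higher dimensions. Our method needs many components. It does not decide whether ropelength is hard for knots, or whether it is hard to approximate within a constant factor.

Section \ref{sec:biarcs} constructs thick biarc curves from admissible data, and Section \ref{sec:rate} contains the proofs of Theorem \ref{thm:rate} and Corollary \ref{cor:certificates}. The chain mail is introduced in Section \ref{sec:mail} and applied in Section \ref{sec:hard} to prove Theorem \ref{thm:hard} and Corollary \ref{cor:complete}. Three auxiliary results are deferred: a stability theorem for almost tight links (Appendix \ref{app:A}), an isotopy invariant of pairs of closed chains (Appendix \ref{app:B}), and a lemma on small cuts in lattice boxes (Appendix \ref{app:C}).

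\section{Biarcs and admissible point-tangent data}\label{sec:biarcs}
We first collect the known properties of thickness that we need. A pair of distinct points of a $C^1$-link is \emph{doubly critical} if their chord is perpendicular to both tangents.

\begin{lemma}[Thick links {\cite[Lemmas 1--5]{CKS}}]\label{lem:thick}
\leavevmode
\begin{enumerate}
\item The thickness of a $C^1$-link is the infimum of the tangent-point radii $|x-y|^2/(2\dist(l(x),y))$ over all pairs $x\ne y$ of its points, where $l(x)$ is the tangent line at $x$. It is also the smaller of the infimal radius of curvature and half the infimal distance of doubly critical pairs.
\item Links of positive thickness are of class $C^{1,1}$, and their thickness equals their reach and their normal injectivity radius. Thickness is upper semicontinuous under uniform convergence.
\item Two points $x,y$ of $\g$ with $|x-y|<2\triangle[\g]$ are joined by an arc of $\g$ of length at most $\frac\pi2|x-y|$.
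\end{enumerate}
\end{lemma}

\begin{lemma}[Isotopy criterion]\label{lem:isotopy}
Let $\g$ be parametrized by arclength with $\triangle[\g]\ge\frac12$. Let $\pol$ be a continuous, piecewise $C^1$ map on the same domain with $|\pol-\g|\le\frac1{100}$ and $|\pol'-\g'|\le\frac12$. Then $\pol$ is embedded and ambient isotopic to $\g$.
\end{lemma}
\begin{proof}
Let $\g(\sigma(s))$ be the point of $\g$ nearest to $\pol(s)$. By Lemma \ref{lem:thick}, $\sigma$ is continuous and $|\sigma(s)-s|\le\pi/100$. In particular, $\sigma$ has degree one on each component. On the arc of radius $\pi/100$ about $\sigma(s)$ we have $\langle\pol',\g'(\sigma(s))\rangle\ge\frac12-\frac{2\pi}{100}>0$, so $\sigma$ is injective. Thus $\pol$ meets each normal disc of $\g$ of radius $\frac12$ exactly once, and sliding within these discs gives the isotopy.
\end{proof}

\begin{definition}[Admissible data]\label{def:admissible}
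Let $X=(q_i,t_i)_{i\in I}$ be point-tangent data with distinct points $q_i$. Write $i+1$ for the successor of $i$, and $d_i:=|q_{i+1}-q_i|$. We call $X$ \emph{$h$-admissible} if for all $i,j\in I$
\begin{enumerate}
\item $h/2\le d_i\le h$ and $|d_{i+1}-d_i|\le h^3$;
\item $\langle q_{i+1}-q_i,t_i\rangle>0$ and $\langle q_{i+1}-q_i,t_{i+1}\rangle>0$;
\item if $|q_i-q_j|\le\frac12$, then $q_i$ and $q_j$ are joined by consecutive edges of $\pol_X$ of total length at most $1$;
\item $\E_\infty(X)\le1$.
\end{enumerate}
\end{definition}

Condition (ii) is the properness of \cite{Smutny,LM}. Condition (iii) excludes, for instance, a doubly traversed unit circle with interlaced vertices, for which $\E_\infty=1$. In this section and the next, $O(\cdot)$ hides only absolute constants, and $h$ is smaller than a sufficiently small absolute constant $h_0$.

Unlike \cite{LM}, we let the biarcs join the midpoints of the edges, tangentially to the edges. This gives sharp control of their curvature. Put $\delta_i:=\min\{d_{i-1},d_i\}$, and replace the corner of $\pol_X$ at $q_i$ by the circular arc that touches both edges at distance $\delta_i/2$ from $q_i$. Between consecutive midpoints we get one arc and one straight segment, possibly degenerate. Let $\beta_X$ be the resulting biarc curve, parametrized by arclength.

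\begin{theorem}[Admissible data give thick links]\label{thm:biarc}
If $X$ is $h$-admissible, then $\beta_X$ and $\pol_X$ are embedded and ambient isotopic, and
\[
\len(\beta_X)\le\len(\pol_X),\qquad\triangle[\beta_X]\ge1-O(h^2).
\]
\end{theorem}
\begin{proof}
Write $\beta:=\beta_X$. Rounding corners does not increase length.

\textbf{Step 1:} By (ii) and (iv), the edge from $q_i$ to $q_{i+1}$ makes angles of at most $\arcsin(d_i/2)$ with $t_i$ and with $t_{i+1}$. In view of (i), the turning angle $\alpha_i$ of $\pol_X$ at $q_i$ therefore satisfies
\[
\alpha_i\le\arcsin\frac{d_{i-1}}2+\arcsin\frac{d_i}2\le\delta_i\big(1+O(h^2)\big).
\]
The arc at $q_i$ has curvature $2\tan(\alpha_i/2)/\delta_i$, whence
\begin{equation}\label{eq:curvature}
|\beta''|\le1+O(h^2).
\end{equation}
Let $s_i$ be the parameter of the midpoint of this arc. Then $s_{i+1}-s_i\le d_i$ and
\begin{equation}\label{eq:nodes}
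\beta(s_i)=q_i+O(h^2),\qquad\beta'(s_i)=t_i+O(h).
\end{equation}

\textbf{Step 2:} Suppose that $s\ne t$ and that $w_0:=\beta(t)-\beta(s)$ is perpendicular to $\beta'(s)$ and $\beta'(t)$, with $|w_0|<2$. We allow $w_0=0$. By \eqref{eq:curvature}, the tangent turns by less than $\pi/2$ along any arc of length $3/2$, so no such arc joins $s$ and $t$. Choose $i,j$ with $|s-s_i|\le h$ and $|t-s_j|\le h$. Then $i\ne j$, and (iii) shows that $w:=q_j-q_i$ has $|w|>\frac12$. By \eqref{eq:curvature} and \eqref{eq:nodes},
\[
w=w_0+(s_j-t)\beta'(t)-(s_i-s)\beta'(s)+O(h^2).
\]
Perpendicularity now gives $|w|^2=|w_0|^2+O(h^2)$ and $\langle w,t_i\rangle=O(h)$. Condition (iv) says that $4(|w|^2-\langle w,t_i\rangle^2)\le|w|^4$, and hence
\[
4-|w|^2\le\frac{4\langle w,t_i\rangle^2}{|w|^2}=O(h^2).
\]
It follows that $|w_0|\ge2-O(h^2)$. So $\beta$ is embedded, and Lemma \ref{lem:thick} (i) together with \eqref{eq:curvature} bounds its thickness as claimed.

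\textbf{Step 3:} Parametrize $\pol_X$ over the domain of $\beta$ by traversing, at constant speed, the two segments that each arc replaced. Then $|\pol_X-\beta|+|\pol_X'-\beta'|=O(h)$, and Lemma \ref{lem:isotopy} applies.
\end{proof}

\section{Discrete minima converge to the minimal ropelength at second order}\label{sec:rate}
It remains to go from links to data. Let $\triangle[\g]\ge1$, so that each component has length at least $2\pi$ by Fenchel's theorem. We can then divide each component into arcs of one common length $\sigma\in[0.8h,0.9h]$. We call the division points $q_i$ with their unit tangents $t_i$ a \emph{sample} of $\g$.

\begin{lemma}[Samples are admissible]\label{lem:sample}
A sample $X$ of $\g$ is $h$-admissible, $\pol_X$ is isotopic to $\g$, and $\len(\pol_X)\le\len(\g)$. If $\triangle[\g]\ge1+h^2$, then the first two assertions persist when each $q_i$ and each $t_i$ is moved by at most $h^5$.
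\end{lemma}
\begin{proof}
The bound $|\g''|\le1$ gives $2\sin(\sigma/2)\le d_i\le\sigma$, and it shows that the two scalar products in (ii) are at least $\sin\sigma$. Since $\sigma-2\sin(\sigma/2)\le h^3/24$, conditions (i) and (ii) hold before and after the perturbation. By Lemma \ref{lem:thick} (iii), sample points at distance at most $0.6$ are joined by an arc of length less than $0.95$. The perturbation changes the $d_i$ by a factor $1+O(h^4)$, so (iii) holds in both cases.

Lemma \ref{lem:thick} (i) gives $\E_\infty(X)\le1/\triangle[\g]$. Distinct sample points are at least $\frac2\pi\cdot0.8h>h/2$ apart. The function $2|w\times t|/|w|^2$ has local Lipschitz constant $O(h^{-2})$ on $\{|w|\ge h/4,\ |t|\le1\}$. Hence the perturbation changes $\E_\infty$ by $O(h^3)$, which preserves (iv) if $\triangle[\g]\ge1+h^2$. Finally, Lemma \ref{lem:isotopy} applies to the piecewise affine parametrization of the polygon.
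\end{proof}

{\it Proof of Theorem \ref{thm:rate}.}\,
The first inequality follows by sampling a minimizer of thickness one, and the second from Theorem \ref{thm:biarc}. A sample of the unit circle spans a polygon of length $2\pi\cdot\frac2\sigma\sin\frac\sigma2\le2\pi(1-h^2/50)$. Since the unknot has ropelength $2\pi$, the order $h^2$ cannot be improved.\hfill$\Box$

\medskip
{\it Proof of Corollary \ref{cor:certificates}.}\,
Let $h:=1/(C\lambda)$ with a large absolute integer $C$. The algorithm guesses at most $4\lambda/h$ points $q_i\in[0,2\lambda]^3$, arranged in cycles, together with non-zero vectors in $[-1,1]^3$ whose directions are the $t_i$. All coordinates are multiples of $h^6$. It checks that the data are $h$-admissible and that $\len(\pol_X)\le(\lambda+\frac12)/k$. In this last test and in (iii), it replaces each $d_i$ by a rational upper bound with error at most $h^5$. All other tests are done exactly. Then it projects $\pol_X$ in a generic direction and compares the resulting diagram with $\DL$. Up to that comparison, the running time is polynomial.

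If a run accepts, then Theorem \ref{thm:rate} gives
\[
\rope(\DL)\le(1+C_0h^2)\frac{\lambda+1/2}{k}<\frac{\lambda+1}{k}.
\]
Conversely, let $\g$ represent $\DL$ with thickness one and length at most $\lambda/k$. If the projection of $\g$ to a coordinate axis has a gap longer than $2$, shorten it to $2$ by translating the components on one side. This preserves the link class and, by Lemma \ref{lem:thick} (i), the bound $\triangle[\g]\ge1$. As there are at most $\lambda/(2\pi)$ components, we may thus assume $\g\subset[0,\lambda]^3$. Take a sample of $(1+h^2)\g$ and round its coordinates. By Lemma \ref{lem:sample} and the slack in its proof, the rounded data pass the admissibility test and have the right link class. Their computed length is at most $(1+h^2)^2\lambda/k$, so this run accepts.

Link equivalence is decidable; see for example \cite{CL}. We can therefore try all runs for $\lambda=1,2,\dots$, and the first accepted $\lambda$ satisfies $|\rope(\DL)-\lambda/k|\le1/k$. For a fixed class $\KL$, recognizing diagrams of $\KL$ is in NP by \cite[Theorem 1.2]{Lac26}, hence possible in exponential time. This gives the last claim.\hfill$\Box$

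\section{Rings and chain mail}\label{sec:mail}
We now build a large supply of links whose ropelength is known exactly.

\begin{definition}[Rings and flat links]\label{def:ring}
{\rm(i)}\, Let $Q$ be a point, a segment of length $2$, or an equilateral triangle of side $2$, lying in a plane $\Pi$. The boundary $K$ of the \emph{disc} $D_K:=\{x\in\Pi:\dist(x,Q)\le2\}$ is a \emph{ring} with \emph{core} $Q_K:=Q$. If $Q$ has $d$ vertices, then $K$ has length $\ell_d$, where
\[
\ell_1=4\pi,\qquad\ell_2=4\pi+4,\qquad\ell_3=4\pi+6.
\]

{\rm(ii)}\, The \emph{linking graph} of a link has the components as vertices, two of them being adjacent if their linking number is non-zero. If all degrees in the linking graph of a class $\KL$ lie in $\{1,2,3\}$, we set $\Lambda(\KL):=\sum_K\ell_{\deg K}$.

{\rm(iii)}\, A link is \emph{flat} if its components are rings, and the discs of distinct non-adjacent rings are disjoint.
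\end{definition}

By Lemma \ref{lem:thick} (i), every ring has thickness $2$. The first assertion of the next theorem is contained in \cite[Theorem 10]{CKS}. Both assertions are proved in Appendix \ref{app:A}.

\begin{theorem}[Almost tight links]\label{thm:stable}
There is an absolute constant $\eps_0>0$ with the following property. If all degrees in the linking graph of $\KL$ lie in $\{1,2,3\}$, then $\rope(\KL)\ge\Lambda(\KL)$. If moreover $\rope(\KL)\le\Lambda(\KL)+\eps_0$, then $\KL$ contains a flat link whose components have mutual distances at least $1$.
\end{theorem}

Two rings $K,K'$ in perpendicular planes are \emph{hooked} if there are vertices $p$ of $Q_K$ and $q$ of $Q_{K'}$ that lie in both planes and satisfy $|p-q|=\dist(Q_K,Q_{K'})=2$. We then say that $K'$ is hooked to $K$ at $p$, in the direction $\xi:=(q-p)/2$. We orient a ring counterclockwise about a chosen unit normal $\nu_K$.

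\begin{lemma}[Hooked rings]\label{lem:hook}
{\rm(i)}\, Hooked rings have distance at least $2$, and $\lk(K,K')=\langle\nu_K,\xi\times\nu_{K'}\rangle=\pm1$.

{\rm(ii)}\, The discs of two rings that are hooked to $K$ at different vertices have distance at least $2$.
\end{lemma}
\begin{proof}
Choose coordinates with $p=0$, $q=2\be_1$, $K\subset\{x_3=0\}$ and $K'\subset\{x_2=0\}$. By convexity, $Q_K\subset\{x_1\le0\}$ and $Q_{K'}\subset\{x_1\ge2\}$. For $x\in K$ and $y\in K'$ we have $x_1\le2$, $y_1\ge0$, $|x|\ge2$ and $|y-q|\ge2$. Therefore
\[
|x-y|^2=|x|^2+|y-q|^2-4+2y_1(2-x_1)\ge4.
\]
The ring $K'$ meets $D_K$ only at $p$, where its tangent is $\xi\times\nu_{K'}$. This proves (i). The nearest-point projection onto $Q_K$ is $1$-Lipschitz and maps all of $D_{K'}$ to $p$, which proves (ii).
\end{proof}

{\bf The periodic chain mail.}\,
Put $\tau:=190+2\sqrt3$ and $\Phi(x):=(208x_1,\tau x_2,\tau x_3)$. We define an infinite family $\ML$ of rings, consisting of rails and rungs.

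For $(i,j,k)\in\Z^3$, the \emph{rail ring} $(i,j,k)$ has the core $[4i-1,4i+1]\times\{\tau j\}\times\{\tau k\}$. Its plane is normal to $\be_3$ if $i$ is even, and to $\be_2$ if $i$ is odd. For fixed $(j,k)$ these rings form a \emph{rail}.

To each edge of the lattice $\Z^3$ in direction $\be_2$ or $\be_3$, starting at $(a,j,k)$, we assign the index
\[
i:=\begin{cases}
52a-2\ \ (j\text{ even}),\quad 52a-6\ \ (j\text{ odd})&\text{in direction }\be_2,\\
52a+3\ \ (k\text{ even}),\quad 52a+7\ \ (k\text{ odd})&\text{in direction }\be_3.
\end{cases}
\]
On the two rails that belong to the ends of the edge, we enlarge the cores with index $i$ to triangles pointing towards each other. These triangles lie in the prescribed planes, and their tips are $190$ apart. We cut the segment between the tips into $95$ pieces of length $2$ and take the $47$ even-numbered pieces as cores. Their planes are alternately perpendicular and parallel to $\be_1$, the first and the last being perpendicular. These $47$ rings form a \emph{rung}, which connects the two rails by $48$ hooks.

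Consecutive rings along rails and rungs are hooked, and each vertex of each core is used by exactly one hook. Moreover,
\begin{equation}\label{eq:separated}
\dist(D_K,D_{K'})\ge2\quad\text{for distinct $K,K'\in\ML$ that are not hooked.}
\end{equation}
Indeed, non-consecutive cores on one rail or on one rung are at least $6$ apart. Different rungs either have first coordinates differing by at least $16$, or they are parallel and at least $\tau$ apart. Cores on different rails are at least $190$ apart, and so are the cores on a rung and on a rail to which it is not attached. If a rung is attached to a rail at index $i$, then a core on the rung and a core on the rail are at least $6$ apart, unless the former is at that end of the rung and the latter has index $i-1$, $i$ or $i+1$. In these remaining cases the rings are hooked, or Lemma \ref{lem:hook} (ii) applies.

We call the rail ring $(52a,j,k)$ the \emph{hub} of the vertex $(a,j,k)$. Each lattice edge $e$ determines a path $\pi(e)$ of hooked rings between the hubs of its ends. In direction $\be_1$ this path follows the rail. Otherwise it follows one rail, the rung of $e$, and the other rail. All discs on $\pi(e)$ lie within distance $32$ of $\Phi(e)$.

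The translate $\ML^*:=\ML+\Phi(\frac12,\frac12,\frac12)$ is related in the same way to the dual lattice $(\Z+\frac12)^3$. The images under $\Phi$ of an edge and of a dual edge are at least $\tau/2>96$ apart. Hence \eqref{eq:separated} holds for all of $\ML\cup\ML^*$. For a finite union $Y$ of cells of one of the two lattices, let $M(Y)$ be the set of rings on the paths $\pi(e)$ with $e\subset Y$.

\begin{proposition}[Pieces of chain mail are tight]\label{prop:tight}
Let $\mathcal S\subset\ML\cup\ML^*$ be finite, with each of its rings hooked to another one of its rings. Then $\mathcal S$ is a flat link, the edges of its linking graph are its hooks, and its class satisfies $\rope(\KL)=\Lambda(\KL)$.
\end{proposition}
\begin{proof}
The first two claims follow from \eqref{eq:separated} and Lemma \ref{lem:hook} (i). Now shrink each core, through convex sets, to the convex hull of the vertices used by hooks within $\mathcal S$. The discs only get smaller, and the distance estimate in Lemma \ref{lem:hook} (i) holds for arbitrary convex cores. So the components stay at least $2$ apart. The final link has thickness at least $1$ and length $\Lambda(\KL)$. Theorem \ref{thm:stable} gives the opposite inequality.
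\end{proof}

{\bf Necklaces.}\,
In a flat link the discs of adjacent rings intersect. Choose points $o_K\in D_K$ and, for adjacent rings, $o_{KK'}\in D_K\cap D_{K'}$. The \emph{spine map} sends the edge $KK'$ of the linking graph to the polygonal path $o_K,o_{KK'},o_{K'}$. By convexity, its homotopy class in the union of the discs does not depend on the choices. A \emph{necklace} is a flat link whose linking graph is a cycle of even length at least $4$. Its \emph{spine} is the image of that cycle. The following result is proved in Appendix \ref{app:B}.

\begin{proposition}[Linking of necklaces]\label{prop:necklace}
For flat links whose linking graph is the disjoint union of two such cycles, the linking number of the two spines modulo $2$ is invariant under ambient isotopy.
\end{proposition}

Every unit square $f$ of either lattice gives a necklace. Concatenate the paths of its four edges and cancel all backtracking. What remains is a cycle without chords, because it meets each rail in at most one interval. It consists either of two rungs and two rail pieces of $52$ hooks, or of four rungs and four rail pieces with an odd number of hooks each. In both cases its length is even.

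\section{NP-hardness of the ropelength problem}\label{sec:hard}
The \emph{bandwidth} $\bw(T)$ of a tree $T$ with $n$ vertices is the least $b$ for which the vertices can be numbered $1,\dots,n$ so that adjacent vertices receive numbers differing by at most $b$.

\begin{theorem}[Dubey, Feige and Unger \cite{DFU}]\label{thm:DFU}
The bandwidth of trees is NP-hard to approximate within any constant factor: for every $c\ge1$, given a tree $T$ and an integer $b$, it is NP-hard to distinguish $\bw(T)\le b$ from $\bw(T)>cb$.
\end{theorem}

We shall represent each vertex of $T$ by a solid plate of chain mail, and each edge by a simple chain. The plates are placed in a row of rooms inside a large solid frame. Topologically they can be moved anywhere. In an almost tight configuration, however, every plate is confined to the rooms, and the chains bound the bandwidth of the resulting arrangement.

{\bf Construction of the link.}\,
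Let $T$ have $n\ge2$ vertices, and let $1\le b\le n$. Choose a root $u_0$, and number the edges of $T$ by $j=1,\dots,n-1$. With a large absolute integer $s_0$, to be fixed later, put
\[
s:=2n+2s_0,\qquad r:=sb.
\]
In the lattice $\Z^3$ we define the \emph{plate}, the \emph{beam}, and a segment joining them:
\begin{gather*}
P:=[0,s]\times[0,r]^2,\qquad A:=[-r^7,r^7]\times[0,r]\times[-2r,-r],\\
J:=\{(0,0)\}\times[-r,0].
\end{gather*}
For integers $|p|<n$ let $P^p:=P+2sp\,\be_1$. In the dual lattice we define the \emph{rooms}, a family of cubes, and the \emph{frame}:
\[
\Omega_p:=P^p+[-\tfrac12,\tfrac12]^3,\qquad C_m:=[-m-\tfrac12,m+\tfrac12]^3,\qquad
F:=C_{4r^2}\setminus\bigcup_{|p|<n}\operatorname{int}\Omega_p.
\]
The rooms are disjoint and contained in $C_{r^2}$. Set
\[
L_0:=M(F)\cup M(A\cup J\cup P).
\]
The \emph{$j$-th port} of $M(P)$ is the rail ring $(3,j,r)$. It has two neighbours in $M(P)$. As $r$ is even, the third vertex of its core is the foot of an upward rung of $\ML$. We orient $L_0$ so that all ports have the normal $\be_2$, and we give every copy of $M(P)$ the orientation it has in $L_0$.

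Let $L$ and $L'$ be oriented links with components $K$ and $K'$. To \emph{attach} $L'$ by $K'$ to $K$ means to form the connected sum of $L$ and $L'\cup\mu$ along $K$ and $\mu$, where $\mu$ is a small meridian with $\lk(\mu,K')=1$. The result is well defined up to isotopy.

We start with $L_0$, let $M(P)\subset L_0$ represent $u_0$, and go through $T$ away from the root. Suppose that the edge $j$ leads from $u$ to a new vertex $u'$. We attach an unknot to the $j$-th port of $u$, another unknot to that one, and so on, until there are $104r+95$ of them. To the last one we attach a new copy of $M(P)$ by its $j$-th port, and this copy represents $u'$. Let $\KL(T,b)$ be the class of the final link. All its components are unknotted, and all degrees in its linking graph lie in $\{1,2,3\}$. We abbreviate $\Lambda:=\Lambda(\KL(T,b))$.

\begin{proposition}[Small bandwidth gives a tight link]\label{prop:yes}
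If $\bw(T)\le b$, then $\rope(\KL(T,b))=\Lambda$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:tight} it suffices to realize the class inside $\ML\cup\ML^*$.

\textbf{Step 1:} There are distinct integers $p(u)$ with $|p(u)|<n$ and $p(u_0)=0$ that differ by at most $b$ along edges of $T$. We use $L_0$ and the plates $M(P^{p(u)})$, which are translates of $M(P)$. For the edge $j$ from $u$ to $u'$ put $\delta:=|p(u)-p(u')|$ and $m:=s(b-\delta)+1$. We connect the two $j$-th ports by a path of rings in $\ML$ that uses only rails $(j,k)$ and the rungs between them. It climbs $m$ rungs, follows the rail $(j,r+m)$ for $104s\delta$ hooks, and descends $m$ rungs. Between two consecutive rungs of the ascent or the descent it follows a rail for $4$ hooks. The total number of hooks is
\[
2\big(48m+4(m-1)\big)+104s\delta=104r+96,
\]
so there are $104r+95$ rings between the ports. Different edges of $T$ use different values of $j$, and no further hooks arise.

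\textbf{Step 2:} Starting from the port of $u$, orient the rings of the path so that all linking numbers are $+1$. By Lemma \ref{lem:hook} (i), each normal arises from the previous one by the quarter turn $\nu\mapsto\nu\times\xi$. The path consists of straight runs of $48$, $4$ or $104s\delta$ hooks, and $\xi$ is constant on each run. These numbers are divisible by four. So we arrive at the port of $u'$ with the normal $\be_2$, which is its prescribed orientation.

\textbf{Step 3:} Add the rings and plates to $L_0$ in the order used to define $\KL(T,b)$. The disc of a new ring on a path meets the link built so far in one point, transversally. Adding this ring therefore amounts to attaching an unknot.

For a new plate $M(P^p)$, let $z_0:=\tau r+\sqrt3+2$ be the maximal height of its rings. The box
\begin{equation}\label{eq:box}
\big(\Phi(P^p)+[-40,40]^3\big)\cap\{x_3\le z_0+1\}
\end{equation}
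contains $M(P^p)$ in its interior. It misses $M(F)$ because $40+32<96$. On a rung going up from level $r$, the first ring reaches down to height $z_0-2$ and the second only to $z_0+2$. Hence the box meets the link built so far only in a planar convex arc of the last ring added. Closed up by a segment in the top face, this arc bounds a disc that meets $M(P^p)$ in a single point of the port. By Step 2 it is a positive meridian of the port. So the plate is attached as prescribed.
\end{proof}

\begin{theorem}[Almost tight links give small bandwidth]\label{thm:no}
There are absolute constants $s_0$ and $c_*$ such that $\rope(\KL(T,b))\le\Lambda+\eps_0$ implies $\bw(T)\le c_*b$.
\end{theorem}
\begin{proof}
Throughout, $c$ denotes absolute constants that do not depend on $s_0$, and $s_0$ is large in terms of them. Intersection and winding numbers are taken modulo $2$. By Theorem \ref{thm:stable}, the class contains a flat link $\g$ whose rings are at least $1$ apart. We label its rings by an isotopy to the link that defines $\KL(T,b)$.

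\textbf{Step 1:} A \emph{box} $B$ will mean either the beam $A$ or the copy $P_u$ of $P$ that belongs to a vertex $u$ of $T$. We regard each $P_u$ as the subset $P$ of $\R^3$. Composing the paths $\pi(e)$ with a spine map of $\g$, we obtain piecewise linear maps $g$ on the $1$-skeleton of $F$ and $g_B$ on the $1$-skeleton of each box. We write $g_u:=g_{P_u}$. Extend $g$ over each square $f$ of $F$ by coning from the image of a corner.

Discs have diameter at most $6$, so the image of each cell has diameter at most $c$. Distinct vertices have distinct hubs, and the rings are $1$-separated. Comparing volumes, we find that for $\varrho\ge1$
\begin{equation}\label{eq:volume}
\text{a ball of radius $\varrho$ meets the images of at most $c\varrho^3$ cells,}
\end{equation}
counted over $F$ and all boxes together.

For every square $f$ of $F$ and every square $f'$ of a box $B$,
\begin{equation}\label{eq:linking}
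\lk\big(g(\partial f),g_B(\partial f')\big)\equiv\lk(\partial f,\partial f')\pmod2.
\end{equation}
To see this, note that no ring of the frame is adjacent to a ring of a box, so their discs are disjoint. The left-hand side is thus the linking number of the spines of the necklaces of $f$ and $f'$. If $B=A$ or $B=P_{u_0}$, Proposition \ref{prop:necklace} allows us to compute it in $L_0$. There the spines are homotopic to $\Phi(\partial f)$ and $\Phi(\partial f')$ within the disjoint $32$-neighbourhoods of these curves, and \eqref{eq:linking} follows. For any other $u$, the sublink formed by the frame and the plate of $u$ is by construction the split union of $M(F)$ and $M(P)$. The same holds for $u_0$, as the box \eqref{eq:box} shows. So \eqref{eq:linking} carries over from $u_0$ to $u$.

After a small generic translation of each $g_B$, which does not affect these properties, the images of its vertices miss all $g(f)$, and the images of its edges cross them transversally. We count crossings with multiplicity.

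\textbf{Step 2:} Fix a box $B$ and a square $f$ of $F$. For each edge $e$ of $B$ put
\[
\iota_f(e):=\#\big(g_B(e)\cap g(f)\big)+\#(e\cap f)\in\FF.
\]
The second term vanishes unless $B=A$, since $P$ lies in the interior of $\Omega_0$. By \eqref{eq:linking}, $\iota_f$ sums to zero around each square of $B$. By \eqref{eq:volume}, it is non-zero on at most $c$ edges. All sides of $B$ have length at least $s$. So Lemma \ref{lem:cuts} provides a set $U_f$ of vertices of $B$ with $\iota_f(vv')=1_{U_f}(v)+1_{U_f}(v')$ for all edges $vv'$, such that each vertex of $U_f$ is within lattice distance $c$ of an edge on which $\iota_f\ne0$. Consequently there is an absolute constant $c_1$ such that each $v\in U_f$ satisfies
\begin{equation}\label{eq:local}
\dist(g_B(v),g(f))\le c_1,\quad\text{or else }B=A\text{ and }\dist(v,f)\le c_1.
\end{equation}

Let $S$ be a $2$-cycle modulo $2$ made of squares of $F$. Denote by $w_S(x)$ the winding number of $g(S)$ about $x$, that is, the parity of the number of crossings of $g(S)$ along a generic path from $x$ to infinity. It is locally constant off $g(S)$ and vanishes outside $\conv g(S)$. Let $w_S^0$ be the winding number of $S$ itself. Summing the identity for $\iota_f$ over $f\in S$, we see that
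\[
\kappa_u(S):=w_S(g_u(v))+\sum_{f\in S}1_{U_f}(v)
\]
does not depend on the vertex $v$ of $P_u$. Clearly $\kappa_u$ is additive in $S$, and by \eqref{eq:local}
\begin{equation}\label{eq:plate}
w_S(g_u(v))=\kappa_u(S)\quad\text{if }\dist(g_u(v),g(S))>c_1.
\end{equation}

In the same way, with the sets $U_f$ for $B=A$, the sum
\[
w_S(g_A(v))+w_S^0(v)+\sum_{f\in S}1_{U_f}(v)
\]
does not depend on the vertex $v$ of $A$. We claim that it is zero. Each vertex of $F$ is joined to $\partial C_{4r^2}$ by a vertical path in $F$. Hence the image of $g$ has diameter at most $cr^2$. By \eqref{eq:volume}, at most $cr^6$ vertices of $A$ are mapped within distance $c_1$ of its convex hull. Also, at most $cr^6$ vertices of $A$ lie within distance $c_1$ of $C_{4r^2}$. But $A$ has more than $r^9$ vertices, and at any of the remaining ones all terms vanish. This proves the claim, and \eqref{eq:local} gives
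\begin{equation}\label{eq:beam}
w_S(g_A(v))=w_S^0(v)\quad\text{if }\dist(g_A(v),g(S))>c_1\text{ and }\dist(v,S)>c_1.
\end{equation}

We record one more consequence of \eqref{eq:volume}. Given pairwise disjoint cycles $S_i$ and a segment $\Sigma\subset\R^3$ of length $\ell$,
\begin{equation}\label{eq:segment}
\#\{i:\dist(g(S_i),\Sigma)\le c_1\}\le c(\ell+1).
\end{equation}

\textbf{Step 3:} We assign a room to each plate. Let $W$ be a unit cube of $F$. By \eqref{eq:volume}, some vertex of $P_u$ is mapped farther than $c_1$ from $\conv g(\partial W)$, so $\kappa_u(\partial W)=0$ by \eqref{eq:plate}. Additivity yields
\[
\kappa_u(\partial C_m)=\sum_{|p|<n}\kappa_u(\partial\Omega_p)=:\bar\kappa_u\qquad\text{for }3r^2\le m\le4r^2.
\]
We show that $\bar\kappa_u=1$ for all $u$. The hubs of $v:=(0,0,-r)\in A$ and $0\in P_{u_0}$ are joined by at most $cr$ rings of $M(J)$. So the segment from $g_A(v)$ to $g_{u_0}(0)$ has length at most $cr$. By \eqref{eq:segment}, one of the $r^2+1$ disjoint spheres $S=\partial C_m$ has its image farther than $c_1$ from this segment. Then \eqref{eq:plate} and \eqref{eq:beam} give
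\[
\bar\kappa_{u_0}=w_S(g_{u_0}(0))=w_S(g_A(v))=w^0_S(v)=1.
\]
If $u$ and $u'$ are adjacent in $T$, then the hubs of $0\in P_u$ and $0\in P_{u'}$ are joined by at most $cr$ rings, so that
\begin{equation}\label{eq:adjacent}
|g_u(0)-g_{u'}(0)|\le cr.
\end{equation}
The same argument now gives $\bar\kappa_u=\bar\kappa_{u'}$. Since $T$ is connected, all $\bar\kappa_u$ equal $1$.

For each $u$ we can therefore choose $p(u)$ with $\kappa_u(\partial\Omega_{p(u)})=1$. By \eqref{eq:plate}, all vertices of $P_u$ are mapped within distance $c_1$ of $\conv g(\partial\Omega_{p(u)})$. This set has diameter at most $cr$.

\textbf{Step 4:} We use the beam as a ruler. Put $v_p:=(2sp,0,-r)\in A$ and $y_p:=g_A(v_p)$. The squares
\[
f':=v_p+[0,1]^2\times\{0\}\subset A,\qquad
f:=v_p+[\tfrac12,\tfrac32]\times\{\tfrac12\}\times[-\tfrac12,\tfrac12]\subset F
\]
have boundaries with linking number $\pm1$. By \eqref{eq:linking}, the convex hulls of $g_A(\partial f')$ and $g(\partial f)$ intersect. Moreover, $f$ is joined to $\partial\Omega_p$ by fewer than $r$ vertical edges of $F$. Together with Step 3 this gives
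\begin{equation}\label{eq:position}
|g_u(v)-y_{p(u)}|\le cr\qquad\text{for all vertices $v$ of $P_u$.}
\end{equation}

\textbf{Step 5:} The ruler cannot fold back on itself. More precisely, for $-n<p<p'<n$,
\begin{equation}\label{eq:ruler}
|y_p-y_{p'}|\le cs(p'-p)\qquad\text{and}\qquad s(p'-p)\le c\big(|y_p-y_{p'}|+1\big).
\end{equation}
The first inequality holds because edges have images of bounded diameter. For the second, let $t_1<\dots<t_m$ be the half-integers
\[
2sq+s+l-\tfrac12,\qquad p\le q<p',\quad1\le l\le s/2.
\]
Their number is $m=s(p'-p)/2\le r^2$. None of the planes $\{x_1=t_i\}$ meets the interior of a room. So the boundaries
\[
S_i:=\partial\big(C_{3r^2+i}\cap\{x_1\le t_i\}\big),\qquad i=1,\dots,m,
\]
are pairwise disjoint cycles in $F$. Each has $v_p$ inside and $v_{p'}$ outside, both at distance at least $s/2>c_1$. If $g(S_i)$ were farther than $c_1$ from the segment $[y_p,y_{p'}]$, then \eqref{eq:beam} would give $1=w_{S_i}(y_p)=w_{S_i}(y_{p'})=0$. Hence all $m$ cycles are counted in \eqref{eq:segment}, which proves \eqref{eq:ruler}.

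\textbf{Step 6:} For adjacent $u,u'$, the estimates \eqref{eq:adjacent}, \eqref{eq:position} and \eqref{eq:ruler} yield
\[
|p(u)-p(u')|\le c_2\,r/s=c_2b
\]
with an absolute constant $c_2$. Next consider all $u$ for which $p(u)$ lies in a given interval of length $c_2b$. By \eqref{eq:position} and \eqref{eq:ruler}, the vertices of their plates are all mapped into one ball of radius $cr$. Each plate has more than $sr^2$ vertices. So by \eqref{eq:volume} there are at most $cr^3/(sr^2)=cb$ such $u$. If we number the vertices of $T$ in order of non-decreasing $p(u)$, adjacent vertices therefore receive numbers differing by at most $cb$.
\end{proof}

{\it Proof of Theorem \ref{thm:hard}.}\,
We reduce from the problem in Theorem \ref{thm:DFU} with $c=c_*$, where we may assume $n\ge2$ and $1\le b\le n$. The links $L_0$ and $M(P)$ consist of polynomially many explicit rings that are at least $2$ apart. We obtain diagrams for them by replacing each ring with a nearby rational polygon with a bounded number of edges and projecting generically. Connected sums can be formed on diagrams. Thus a diagram of $\KL(T,b)$, of size $N_1$ say, and the number $\Lambda\in4\pi\Z+\Z$ can be found in polynomial time. By Proposition \ref{prop:yes} and Theorem \ref{thm:no}, the ropelength equals $\Lambda$ if $\bw(T)\le b$, and it exceeds $\Lambda+\eps_0$ if $\bw(T)>c_*b$.

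Ropelength is additive under split unions, since sublinks are at least as thick as the whole link, and minimizers can be placed far apart. Take $\eps_0$ rational, and let $\DL$ consist of
\[
m:=\lceil3N_1/\eps_0\rceil^{\lceil1/\eta\rceil}
\]
disjoint copies of the diagram. Its size is $N=mN_1$. Compute an integer $\lambda$ with $m\Lambda\le\lambda\le m\Lambda+2$. Both $N$ and $\lambda$ are polynomially bounded. If $\bw(T)\le b$, then $\rope(\DL)\le\lambda$. If $\bw(T)>c_*b$, then
\[
\rope(\DL)>\lambda-2+m\eps_0\ge\lambda-2+3N_1m^{1-\eta}\ge\lambda+N^{1-\eta}.
\]
This completes the reduction.\hfill$\Box$

\medskip
{\it Proof of Corollary \ref{cor:complete}.}\,
For large $N$, an approximation with error $N^{1-\eta}$ decides \eqref{eq:gap} with $\eta/2$ in place of $\eta$. If link equivalence is in NP, then Corollary \ref{cor:certificates} with $k=1$ places \eqref{eq:gap} in NP.\hfill$\Box$

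\appendix
\section{Rigidity and stability of rings}\label{app:A}
We follow the cone method of \cite[Section 3]{CKS}, keeping track of the case of equality.

\begin{lemma}[Rigidity]\label{lem:rigid}
In a link of thickness at least $1$, let the component $K$ have non-zero linking number with the components $K_1,\dots,K_d$, where $d\in\{1,2,3\}$. Then $\len(K)\ge\ell_d$. If equality holds, then $K$ is a ring whose core has its vertices on $K_1,\dots,K_d$.
\end{lemma}
\begin{proof}
Distinct components are at least $2$ apart by Lemma \ref{lem:thick} (iii).

\textbf{Step 1:} Let $K$ be planar. Each $K_j$ meets the enclosed domain at a point $x_j$. So $\conv K$ contains the planar $2$-neighbourhood of $Q:=\conv\{x_1,\dots,x_d\}$. The perimeter of this neighbourhood is $4\pi$ plus the perimeter of $Q$, which makes it at least $\ell_d$. Perimeter is strictly monotone on convex bodies, and $\len(K)$ is at least the perimeter of $\conv K$, with equality only if $K$ is convex. Both claims follow in this case.

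\textbf{Step 2:} Let $K$ be non-planar, of length $L$. We show that $L>\ell_d$. The cone over $K$ from an interior point of $\conv K$ must meet $K_1$. So $K_1$ contains an interior point of $\conv K$, which we take as the origin. Write $K(t)=\varrho(t)\omega(t)$ in terms of arclength $t\in\R$, with $\varrho\ge2$ and $|\omega|=1$. Set
\[
\varphi(t):=\int_0^t|\omega'|,\qquad\theta:=\varphi(L),\qquad\zeta(t):=\varrho(t)e^{i\varphi(t)}\in\mathbb C.
\]
Then $|\zeta'|=1$. A closed spherical curve of length at most $2\pi$ lies in a closed hemisphere \cite{Horn}. The curve $\omega$ does not, so $\theta>2\pi$.

For $\psi\in\R$, let $H(\psi)$ be the maximum of $\langle\zeta,e^{i\psi}\rangle$ on the interval $I_\psi:=\{t:|\varphi(t)-\psi|\le\pi/2\}$. The function being maximized vanishes at both ends of $I_\psi$. By Fubini's theorem and the invariance under $(t,\psi)\mapsto(t+L,\psi+\theta)$,
\begin{equation}\label{eq:cauchy}
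2\int_0^\theta H\,d\psi\le\int_0^L\int_{\varphi(t)-\pi/2}^{\varphi(t)+\pi/2}\big|\langle\zeta'(t),e^{i\psi}\rangle\big|\,d\psi\,dt=2L.
\end{equation}
Choosing $t$ with $\varphi(t)=\psi$ shows that $H\ge2$. This settles the case $d=1$.

\textbf{Step 3:} For $j\ge2$, the curve $K_j$ meets the cone over $K$ from the origin at a point $x_j=\varrho_j\omega(t_j)$ with $2\le\varrho_j\le\varrho(t_j)$. Put $\varphi_j:=\varphi(t_j)$ and $\zeta_j:=\varrho_je^{i\varphi_j}$. The angle between $\omega(t)$ and $\omega(t_j)$ is at most $|\varphi(t)-\varphi_j|$. Hence
\[
|\zeta(t)-\zeta_j|\ge|K(t)-x_j|\ge2\qquad\text{if }|\varphi(t)-\varphi_j|\le\pi.
\]
Let $|\psi-\varphi_j|<\pi/2$. Along the ray from $\zeta_j$ in the direction $e^{i\psi}$, the polar angle moves from $\varphi_j$ towards $\psi$, while the radius tends to infinity. By the intermediate value theorem, the ray contains a point $\zeta(t)$ with $\varphi(t)$ between $\varphi_j$ and $\psi$. Therefore
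\[
H(\psi)\ge2+\varrho_j\cos(\psi-\varphi_j).
\]
Define $h_j$ on $\R/\theta\Z$ as $\varrho_j\cos(\psi-\varphi_j)$ for $|\psi-\varphi_j|<\pi/2$, and as zero elsewhere. Then \eqref{eq:cauchy} gives
\[
L\ge2\theta+\int_0^\theta\max_{2\le j\le d}h_j\,d\psi.
\]
For $d=2$ the integral is $2\varrho_2\ge4$. For $d=3$ it is $2\varrho_2+2\varrho_3\ge8$ if $\varphi_2$ and $\varphi_3$ have distance at least $\pi$ in $\R/\theta\Z$. Otherwise we choose $t_2,t_3$ with $|\varphi_2-\varphi_3|<\pi$. By Cauchy's formula the integral is then the perimeter of the triangle $0,\zeta_2,\zeta_3$. This is at least $6$, because $|\zeta_2-\zeta_3|\ge|x_2-x_3|\ge2$. Since $\theta>2\pi$, we obtain $L>\ell_d$ in all cases.
\end{proof}

{\it Proof of Theorem \ref{thm:stable}.}\,
The inequality $\rope(\KL)\ge\Lambda(\KL)$ follows from Lemma \ref{lem:rigid}. Now let $\g\in\KL$ have thickness $1$ and length at most $\Lambda(\KL)+\eps_0$, where $\eps_0\le1$. Then each component $K$ has length at most $\ell_{\deg K}+\eps_0$.

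\textbf{Step 1:} Let $\delta:=1/100$, and parametrize all curves at constant speed over $\R/\Z$. We claim that, for a sufficiently small absolute $\eps_0$, each $K$ is $\delta$-close in $C^1$ to a ring $K^*$ whose core vertices lie within $\delta$ of the neighbours of $K$.

Otherwise take counterexamples with $\eps_0\to0$ and a fixed degree $d$, and keep only $K$ and its $d$ neighbours. These curves have bounded length and curvature. The convex hulls of linked curves intersect, so after translations all curves lie in a fixed ball. A subsequence converges in $C^1$. By Lemma \ref{lem:thick} (ii) and (iii), the limit is a link of thickness at least $1$. It has the same linking numbers, and the limit of $K$ has length $\ell_d$. Lemma \ref{lem:rigid} now gives a contradiction.

\textbf{Step 2:} The rings $K^*$ are at least $2-2\delta$ apart. Applying Lemma \ref{lem:isotopy} in their disjoint tubular neighbourhoods shows that they form a link in $\KL$. Every point of $D_{K^*}$ lies within distance $3/2$ of $K^*$ or of a vertex of its core. Indeed, a point that is farther than $3/2$ from $K^*$ is within $1/2$ of the core, and hence within $2/\sqrt3$ of a vertex.

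If $K_0\ne K$ is not adjacent to $K$, then $K_0^*$ has distance at least $2-2\delta$ from $K^*$ and from these vertices. So $K_0^*$ misses $D_{K^*}$, and likewise $K^*$ misses $D_{K_0^*}$. If the two discs had a common point, we could move it along a line contained in both planes until it reached the boundary of one of them. This is impossible, so the link is flat.\hfill$\Box$

\section{An isotopy invariant of pairs of necklaces}\label{app:B}
The invariant is a fourfold Massey product, in the matrix form due to Dwyer \cite{Dwyer}. It is modelled on the Milnor invariant that recovers the linking number of two curves from their Bing doubles; cf.\ \cite{Cochran}. We give a direct argument.

\medskip
{\it Proof of Proposition \ref{prop:necklace}.}\,
Let $N,N'\subset\Sp^3$ be the two necklaces, $z,z'$ their spines, and $Y,Y'$ the unions of their discs, which are disjoint. Colour the rings of $N$ alternately by $1,2$, and those of $N'$ by $3,4$. Let $G$ be the fundamental group of the link complement, and let $\chi_i:G\to\FF$ be the total linking number with the rings of colour $i$. We prove that $\lk(z,z')$ is even if and only if there is a homomorphism $\varrho$ from $G$ to the upper unitriangular $5\times5$ matrices over $\FF$ with
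\begin{equation}\label{eq:rep}
\varrho_{i,i+1}=\chi_i\qquad\text{for }i=1,\dots,4.
\end{equation}
This suffices, since the existence of $\varrho$ depends only on the isotopy class of the coloured link.

\textbf{Step 1:} Two linked rings each cross the plane of the other transversally in two points, and the two pairs of points interlace on the common line. So their discs meet in a \emph{clasp}: a segment with one end on each ring, that end being interior to the other disc. Each disc of a necklace contains two disjoint clasps. After replacing the discs by nearby convex polygons, we may work in the piecewise linear category. Each disc collapses onto a tree containing its clasps. Thus $Y$ collapses onto a circle that is homotopic to $z$, and likewise for $Y'$. We fix disjoint regular neighbourhoods $V,V'$ of $Y,Y'$, which are solid tori.

\textbf{Step 2:} Suppose that $\varrho$ satisfies \eqref{eq:rep}. Loops in $E:=\Sp^3\setminus(Y\cup Y')$ miss all discs, so all $\chi_i$ vanish on them. For $x,y\in\pi_1(E)$, matrix multiplication then shows that $\varrho_{13}$ and $\varrho_{35}$ are additive and that
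\begin{equation}\label{eq:corner}
\varrho_{15}(xy)=\varrho_{15}(x)+\varrho_{15}(y)+\varrho_{13}(x)\varrho_{35}(y).
\end{equation}

Take a ring $K$ of colour $1$ and an arc that cuts $D_K$ into two halves with one clasp each. Choose a thin disc transverse to $D_K$ that meets $Y\cup Y'$ exactly in this arc, contained in its interior. Its boundary $m\subset E$ has $\lk(m,z)=\pm1$ and $\lk(m,z')=0$. The link meets the thin disc only at the two ends of the arc. By tubing along one half of $K$ we obtain a punctured torus in the link complement with boundary $m$. Hence $m$ is conjugate in $G$ to a commutator $[x,y]$, where $x$ is a meridian of $K$ and $y$ is parallel to the boundary of that half of $D_K$. This half is pierced once by one neighbour of $K$, and by no other ring. So $\chi_1(x)=\chi_2(y)=1$ and $\chi_2(x)=0$, while $\chi_3$ and $\chi_4$ vanish on $x$ and $y$. Since
\[
\varrho_{i,i+2}([x,y])=\chi_i(x)\chi_{i+1}(y)+\chi_i(y)\chi_{i+1}(x),
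\]
and since conjugation does not change these entries of a commutator, we get $\varrho_{13}(m)=1$ and $\varrho_{35}(m)=0$. For the analogous loop $m'$ of $N'$ we get $\varrho_{13}(m')=0$ and $\varrho_{35}(m')=1$.

The loops $m,m'$ generate $H_1(E)$. Therefore $\varrho_{13}=\lk(\cdot,z)$ and $\varrho_{35}=\lk(\cdot,z')$ on $\pi_1(E)$, modulo $2$. A meridian $\mu$ and a longitude $l$ of $\partial V$ commute. By \eqref{eq:corner},
\[
\lk(z,z')\equiv\varrho_{13}(\mu)\varrho_{35}(l)=\varrho_{13}(l)\varrho_{35}(\mu)=0.
\]

\textbf{Step 3:} Conversely, let $\lk(z,z')$ be even. Form exteriors by removing thin open tubes around the rings, inside $V$ and $V'$. We use simplicial cochains over $\FF$ for a triangulation of $\Sp^3$ in which all these sets are subcomplexes. Put $W:=\Sp^3\setminus\operatorname{int}V$ and $W':=\Sp^3\setminus\operatorname{int}V'$. The second homology of a link exterior is generated by its boundary tori. So a $2$-cocycle on it is exact if it evaluates to zero on each of them.

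The classes $\chi_1,\chi_2$ are defined on the exterior of $N$ and restrict to zero on $W$. Represent them by cocycles $a_{12},a_{23}$ that vanish on $W$. On the torus around a ring, $a_{12}\smile a_{23}$ evaluates to the total linking number of that ring with the other colour. This is zero, as the ring has two neighbours. So $a_{12}\smile a_{23}=\delta a_{13}$ on the exterior of $N$. On $W$ the cochain $a_{13}$ is a cocycle, and its class is a multiple of $\lk(\cdot,z)$. Since $\lk(z,z')$ is even, it is exact on $V'\subset W$. After adding a coboundary, we may assume that $a_{13}$ vanishes on $V'$.

In the same way we find cocycles $a_{34},a_{45}$ that represent $\chi_3,\chi_4$ and vanish on $W'$, and a cochain $a_{35}$ that vanishes on $V$ with $\delta a_{35}=a_{34}\smile a_{45}$. Restrict all cochains to the exterior of $N\cup N'$. Each of the pairs $(W,W')$, $(V',W')$ and $(W,V)$ covers $\Sp^3$, whence
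\[
a_{23}\smile a_{34}=a_{13}\smile a_{34}=a_{23}\smile a_{35}=0.
\]
It follows that $a_{13}\smile a_{35}$ is a cocycle. It vanishes on $V\cup V'$, hence on all boundary tori, so it equals $\delta a_{15}$ for some $a_{15}$. With $a_{24}=a_{14}=a_{25}=0$ we have
\[
\delta a_{ij}=\sum_{i<k<j}a_{ik}\smile a_{kj}\qquad\text{for }1\le i<j\le5.
\]
These equations say that the unitriangular matrices $a(e)$ with entries $a_{ij}(e)$ satisfy $a(v_0v_2)=a(v_0v_1)a(v_1v_2)$ on every ordered triangle $v_0v_1v_2$. They therefore define a homomorphism on $G$, and it satisfies \eqref{eq:rep}.\hfill$\Box$

\section{Small cuts in lattice boxes}\label{app:C}
\begin{lemma}\label{lem:cuts}
Let $B$ be a box in the lattice $\Z^3$ with all side lengths at least $k\ge1$. Let $\iota$ be an $\FF$-valued function on its edges that sums to zero around every unit square and is non-zero on at most $k$ edges. Then there is a set $U$ of vertices with $\iota(vv')=1_U(v)+1_U(v')$ for all edges $vv'$, such that each vertex of $U$ lies within lattice distance $k^3$ of an edge on which $\iota\ne0$.
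\end{lemma}
\begin{proof}
Since $B$ is simply connected, there is a function $\phi$ on the vertices with $\iota(vv')=\phi(v)+\phi(v')$. Call a slice of $B$ by a coordinate plane \emph{clean} if $\iota$ vanishes on all edges in it. In each of the three directions, at most $k$ slices are not clean, and at least one is. The function $\phi$ is constant on each clean slice, and slices of different directions intersect. So $\phi$ has the same value on all clean slices, and we may take this value to be $0$.

Each vertex of $U:=\{\phi=1\}$ then lies in three slices that are not clean, so $U$ has at most $k^3$ elements. In particular $U$ is not the whole vertex set. Every connected component of $U$ is therefore incident to an edge leaving $U$, and on such an edge $\iota=1$.
\end{proof}

\end{document}
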